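# Algebraicity of Formal Germs along a Curve and Entire Curves near the Exceptional Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth formal germs along a projective curve on which their tangent bundle is nef. If such a germ is immersed in a projective manifold with negative normal bundle, we prove that it is algebraic. If it maps to a log-smooth pair with Zariski dense image, we prove the Griffiths–Vojta inequality for it, with truncation at level one and no error term. The dimensions are arbitrary and no convergence is assumed. We deduce that entire curves concentrating on certain elliptic curves lie in an algebraic surface.

**Contents.** 1. Introduction · 2. Preliminaries · 3. Positive Spaces of Differentials · 4. Nef Germs in Projective Manifolds · 5. Abelian Subvarieties and Entire Curves

## 1. Introduction

Let $X$ be a complex projective manifold and $B$ a simple normal crossing divisor. When $K_X+B$ is big, a single proper subvariety should contain all rational curves meeting $B$ in at most two places, all elliptic curves missing $B$, and all entire curves in $X\setminus B$.

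For three-component curves $B$, the rational curves were treated on $\mathbb P^2$ by Corvaja–Zannier [CZ08] and Caporaso–Turchet [CT24], and on Hirzebruch surfaces by Chen [Che25]. Using OpenAI's announced work on Vojta's conjecture [OAI26], Guo, Hou and Xie [GHX26a] have now announced the full statement for surfaces. In [GHX26b] they announce the surface case of its quantitative form:

**Conjecture 1** (Griffiths, Vojta). *Every Zariski dense entire curve $f$ in $X$ satisfies $T_{K_X+B}(f,r)\le \overline N_B(f,r)+o(T_f(r))$ outside a set of radii of finite measure.*

In higher dimension one must understand how an exceptional curve can move. Algebraic motions are controlled by the Hilbert scheme. But an elliptic curve $C$ may have a normal direction of degree zero which is not torsion. Following it to infinite order, when this is possible, gives a formal surface along $C$. This surface need not converge, and it contains no deformation of any cover of $C$. So neither height inequalities nor Nevanlinna theory apply to it directly. In this paper we study such objects.

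**Definition 1.1.** A *germ* is a smooth formal $\mathbb C$-scheme $\mathfrak S$ whose reduced scheme is a smooth connected projective curve $C$. It is *nef* if $T_{\mathfrak S}|_C$ is nef. A morphism $\phi\colon\mathfrak S\to X$ is *Zariski dense* if it factors through no proper closed subvariety. It is an *immersion* if $\phi^*\Omega_X\to\Omega_{\mathfrak S}$ is surjective, and the kernel is then its *conormal bundle*.

**Theorem 1.** *Let $\mathfrak S$ be a nef germ along $C$, and let $\phi\colon\mathfrak S\to X$ be a morphism to a projective manifold.*

1. *If $\phi$ is an immersion whose conormal bundle is ample on $C$, then $\mathfrak S$ is algebraic: the Zariski closure of its image has dimension $\dim\mathfrak S$.*
2. *If $\phi$ is Zariski dense, then for every simple normal crossing divisor $B$,*
$$\phi^*(K_X+B)\cdot C\le(\phi^*B)_{\rm red}\cdot C .$$

The algebraicity theorems of Hartshorne [Har68], Bogomolov–McQuillan [BM16] and Bost [Bos01] require $N_{C/\mathfrak S}$ to be ample. Part (1) reaches the boundary case where this bundle is flat. There the function field of $\mathfrak S$ can have infinite transcendence degree. Part (2) is Conj. 1 for formal germs. It implies that if $K_X+B$ is big, then no map $\mathfrak S\to X\setminus B$ which is nonconstant on $C$ is Zariski dense.

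In the applications, the germ is constructed in the proof and its convergence is not known beforehand. We say that an entire curve $f$ *concentrates on* $C$ if the currents $T_f(r)^{-1}\int_1^r f_*[\,|z|<t\,]\,dt/t$ converge to a positive multiple of $[C]$ as $r\to\infty$ through a set of infinite logarithmic measure.

**Theorem 2.** *Let $Y$ be an abelian variety embedded in a projective manifold $X$, with normal bundle $N_0\oplus N_-$. Assume that $N_0$ is an iterated extension of numerically trivial line bundles.*

1. *If $\dim Y\ge2$ and $N_-^*$ is a direct sum of ample line bundles, then some algebraic subvariety of $X$ has a smooth branch along $Y$ in which $Y$ has normal bundle $N_0$.*
2. *If $\dim Y=\operatorname{rk}N_0=1$ and $N_-^*$ is ample, then all entire curves concentrating on $Y$ lie in one algebraic subset of dimension at most two.*

We do not prove Conj. 1 for arbitrary entire curves. Our last step is an exact residue theorem, for which we have no substitute on a disc.

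The method has several sources. Lem. 3.3 adapts Demailly's probabilistic count of jet differentials [Dem11]. Its closest predecessor is the estimate for the "stable quotient" in [GHX26b, §2]. The construction of first integrals in Thm. 3.5 is Bost's slope method [Bos01], used as in [BM16] and [CP19], but in infinite rank. Playing positivity against the flatness of Bott's connection goes back, in this subject, to McQuillan [McQ98] and Brunella [Bru99].

### Organization of the Paper

Section 2 attaches to a nef germ a differential field with a product formula, and proves the residue theorem. Section 3 shows that in any such field a positive space of differentials spans a finite-dimensional space under differentiation. Thm. 1 is proved in Section 4 and Thm. 2 in Section 5.

### Notations

- The ground field is $\mathbb C$.
- A *chart* of a germ is an affine open $U\subset C$ with an étale coordinate $z$ and an isomorphism $\mathcal O_{\mathfrak S}(U)\cong\mathcal O_C(U)[[t_1,\dots,t_e]]$. We write $x=(z,t)$.
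- $K(\mathfrak S)$ is the field of formal rational functions, and $\widehat{\mathcal O}_c$ is the completed local ring at a closed point $c$.
- For a Cartier divisor $E$ on $\mathfrak S$, we put $E\cdot C=\deg\mathcal O(E)|_C$.

## 2. Preliminaries

### 2.1. Divisors on a Germ

The local rings of a germ are regular. So the double dual of a nonzero coherent ideal is invertible, and in each $\widehat{\mathcal O}_c$ it is generated by the greatest common divisor of the ideal. A *prime divisor* is a minimal nonzero effective Cartier divisor. A *branch* of it is an irreducible factor of its equation in some $\widehat{\mathcal O}_c$.

**Lemma 2.1.** *The group of Cartier divisors is free on the prime divisors. The equation of a prime divisor is squarefree in every $\widehat{\mathcal O}_c$.*

*Proof.* By noetherianity, every effective divisor is a sum of primes. Distinct primes have greatest common divisor zero, so the sum is unique. If a prime $E$ has local equation $f=\prod p_i^{m_i}$, then the globally defined ideal $(f,\partial f/\partial x)$ has greatest common divisor $\prod p_i^{m_i-1}$. This divisor is strictly smaller than $E$, hence zero. ∎

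Each prime $E$ therefore defines a valuation $v_E$ of $K(\mathfrak S)$, computed on any branch. For a nonzero rational section $\sigma$ of a vector bundle, $\operatorname{div}\sigma$ denotes the greatest common divisor of its coordinates.

**Lemma 2.2.** *On a nef germ, effective divisors have nonnegative degree on $C$. If $\sigma$ is a nonzero rational section of a bundle $\mathcal F$ with $\mathcal F^*|_C$ nef, then $\operatorname{div}\sigma\cdot C\le0$. The inequality is strict if $\mathcal F^*|_C$ is ample.*

*Proof.* The normal bundle $N$ of $C$ is a quotient of $T_{\mathfrak S}|_C$, hence nef. The leading term along $C$ of a nonzero map $\mathcal L\to\mathcal F$ from a line bundle is a nonzero map $\mathcal L|_C\to\mathcal F|_C\otimes S^kN^*$. So $\deg\mathcal L|_C\le0$, strictly in the ample case. Apply this to $\mathcal O(-E)\to\mathcal O$ and $\mathcal O(\operatorname{div}\sigma)\to\mathcal F$. ∎

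### 2.2. Jets of a Germ

Let $\mathfrak S_k$ be the space of $k$-jets of arcs in $\mathfrak S$, completed along the constant jets at points of $C$. Its charts are $\mathcal O_{\mathfrak S}(U)[[x',\dots,x^{(k)}]]$, glued by the chain rule. It is a germ along $C$, and $T_{\mathfrak S_k}|_C=(T_{\mathfrak S}|_C)^{\oplus(k+1)}$. So it is nef if $\mathfrak S$ is.

Irreducible power series remain irreducible when variables are added. Hence a prime divisor of $\mathfrak S_k$ pulls back to a prime divisor of $\mathfrak S_{k+1}$ of the same degree, and we identify the two. The field
$$\mathcal K=\bigcup_kK(\mathfrak S_k)$$
carries all the valuations $v_E$ and the derivation $\partial=\sum x_i^{(j+1)}D_{ij}$, where $D_{ij}=\partial/\partial x_i^{(j)}$.

**Lemma 2.3.** *A branch $p$ never divides $\partial p$. Hence $\partial$ lowers every nonzero order along $p$ by exactly one.*

*Proof.* If $p$ divides its derivative with respect to a variable $w$, then $p$ is a unit times $p|_{w=0}$. Replace $p$ by an associate involving as few variables as possible, and let $x_i^{(j)}$ be one of highest order among them. The coefficient of $x_i^{(j+1)}$ in $\partial p$ is $D_{ij}p$, which $p$ does not divide. ∎

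### 2.3. A Residue Theorem

The local part of the next statement is classical [CM82].

**Proposition 2.4.** *Let $\theta$ be a closed rational $1$-form on a germ. There are $\lambda_E\in\mathbb C$, almost all zero, such that at every closed point $c$,*
$$\theta=\sum_E\lambda_E\,d\log f_E+dg,\qquad g\in\operatorname{Frac}\widehat{\mathcal O}_c ,$$
*where $f_E$ is a local equation of $E$. Moreover $\sum_E\lambda_E\,(E\cdot C)=0$.*

*Proof.* First work in $\widehat{\mathcal O}_c=\mathbb C[[x_1,\dots,x_n]]$ with general coordinates, and put $k=\operatorname{Frac}\mathbb C[[x_2,\dots,x_n]]$. By Weierstrass division, each coefficient of $\theta$ is the sum of an element of $k\cdot\widehat{\mathcal O}_c$ and a proper rational function in $k(x_1)$. Since $\theta$ is closed, the residues in $x_1$ of the coefficient of $dx_1$ are killed by all $\partial/\partial x_j$, so they are constants. Subtracting a form $\sum\lambda_p\,d\log p+dg$ thus removes the term in $dx_1$. What remains is closed, hence defined over $k$. Induction on $n$ gives a decomposition with one residue $\lambda_p$ for each branch $p$.

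Next we show that $\lambda_p$ depends only on $E$. Localize the ring of a chart at a minimal prime $\mathfrak p$ of $E$, with uniformizer $f$. By closedness, the leading polar part of $\theta$ is $a\,df/f^m$. Subtracting exact forms reduces to $m=1$. Then $a-\lambda_p\in\mathfrak p$ for every branch $p$ over $\mathfrak p$. Thus the branches of $E$ with a given residue form a divisor on each chart. These divisors glue, so by minimality $E$ has a single residue.

Finally fix a chart, and expand $\theta$ over $\mathbb C(C)((t_1))\cdots((t_e))$. Its term in $t^0dz$ is a rational $1$-form $\theta_0$ on $C$. Changes of chart are given by Taylor's formula. So for every $c\in C$, the expansion extends to $\operatorname{Frac}\widehat{\mathcal O}_c$, with coefficients in the completion of $\mathbb C(C)$ at $c$.

The $t^0dz$-term of $dg$ is exact. That of $d\log f_E$ is $d\log\ell_E$ plus an exact form, where $\ell_E\in\mathbb C(C)^*$ is the leading coefficient of $f_E$. Therefore
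$$\operatorname{Res}_c\theta_0=\sum_E\lambda_E\operatorname{ord}_c\ell_E .$$
As the local equation varies, the $\ell_E$ form a rational section of $\mathcal O(E)|_C$. Summing over $c$ completes the proof. ∎

## 3. Positive Spaces of Differentials

### 3.1. Admissible Fields

**Definition 3.1.** An *admissible field* is a field $K\supset\mathbb C$ with a $\mathbb C$-derivation $\partial$ and a family of nontrivial valuations $v\colon K^*\to\mathbb Z$, trivial on $\mathbb C$, with weights $w_v\in\mathbb Z_{>0}$, such that:

- for $a\in K^*$, almost all $v(a)$ vanish and $\sum w_vv(a)=0$;
- $\partial\mathcal O_v\subset\mathcal O_v$, and $v(\partial a)=v(a)-1$ whenever $v(a)\ne0$.

If $v(a)\ne0$, then $a/\partial a$ is a uniformizer, so each $v$ is surjective. Differential subfields are admissible once the trivial valuations are discarded. By Lem. 2.2 and Lem. 2.3, the field $\mathcal K$ of a nef germ is admissible: use the nontrivial $v_E$ with $w_E=E\cdot C>0$.

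Put $\Omega=\Omega_{K/\mathbb C}$ and $\Lambda_v=\mathcal O_v\,d\mathcal O_v\subset\Omega$. The Lie derivative $\partial(a\,db)=\partial a\,db+a\,d\partial b$ preserves $\Lambda_v$. Subspaces of $\Omega$ inherit lattices by intersection, and quotients by taking images. Let $W$ be a finite-dimensional space with such lattices $W_v$, and let $\omega$ generate $\det W$. Put
$$\operatorname{ord}_v\omega=\sup\{v(a):\omega/a\in\det W_v\},\qquad \deg W=\sum_vw_v\operatorname{ord}_v\omega\in\mathbb Z\cup\{+\infty\}.$$
Almost all terms are nonnegative, and the sum is independent of $\omega$.

If the degree is finite, we call $W$ a *bundle*. Its lattices are then finitely generated, and almost all are spanned by one fixed basis. A linear map is *integral* if it respects lattices. Degrees add in exact sequences. An integral bijection does not decrease the degree, and it is an isomorphism of bundles if the degrees agree.

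A nonzero bundle has a subspace of maximal slope $\mu_{\max}$, and this subspace is semistable. We use the tensor product theorem for product formula fields of characteristic zero without archimedean places [CM20, §7.2]:
$$\mu_{\max}(W\otimes W')\le\mu_{\max}(W)+\mu_{\max}(W').\tag{3.1}$$

**Lemma 3.2.** *If $v$ is trivial or surjective on a subfield $F\supset\mathbb C$, then $\Lambda_v\cap K\,dF=\mathcal O_v\,d(\mathcal O_v\cap F)$. In particular, degrees do not change on passing from a differential subfield to $K$.*

*Proof.* By Néron desingularization [Sta, Tag 0BJ1], $\mathcal O_v$ is a filtered colimit of smooth algebras over $O=\mathcal O_v\cap F$. (In the trivial case, pass through $F[\pi]_{(\pi)}$ for a uniformizer $\pi$.) So $\Omega_{\mathcal O_v/O}$ is torsion-free, which gives the equality. ∎

### 3.2. An Auxiliary Polynomial

For a finite tuple $a$ in $K$, put
$$K_k=\mathbb C(a,\partial a,\dots,\partial^ka),\qquad\Omega_k=K\,dK_k,\qquad Q_k=\Omega_k/\Omega_{k-1}.$$
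The operator $\partial$ induces integral linear surjections $Q_k\to Q_{k+1}$. They are bijective for $k\ge k_0$, say.

**Lemma 3.3.** *For $k\ge k_0$ we have $\deg Q_k\le0$. Hence $Q_k\to Q_{k+1}$ is an isomorphism of bundles for large $k$.*

*Proof.* Suppose $\deg Q_k>0$. Choose entries $y_1,\dots,y_r$ of $\partial^ka$ whose differentials form a basis of $Q_k$. Choose a finite set $S$, containing the poles of $a$, with
$$\sum_{v\in S}w_v\operatorname{ord}_v(dy_1\wedge\dots\wedge dy_r)>0 .$$
This persists when $(k,y)$ is replaced by $(k+1,\partial y)$. So we may assume that every $v\in S$ is trivial or surjective on $F=K_k$.

By Lem. 3.2, for each $v\in S$ we can choose a transcendence basis $u$ of $F/K_{k-1}$ in $\mathcal O_v$ so that the Jacobian matrices $J_v=\partial u/\partial y$ satisfy
$$\delta:=-\sum_{v\in S}w_v\,v(\det J_v)>0 .$$
Fix a transcendence basis $z_1,\dots,z_n$ of $F/\mathbb C$. Add its poles to $S$, taking $u=y$ at the new places. The derivatives $y_i^{(j)}$, $j\ge1$, are algebraically independent over $F$, since their differentials form bases of the $Q_{k+j}$.

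**Step 1: change of variables.** Fix $v\in S$, and write $J_v=UDU'$ with $D$ diagonal and $U,U'\in GL_r(\mathcal O_v\cap F)$. Put $\tilde u^{(j)}=(UD)^{-1}\partial^ju$. Then
$$v(\tilde u_i^{(j)})\ge-v(D_{ii}).\tag{3.2}$$
Since $\partial K_{k-1}\subset F$, there are derivations $\xi_0,\dots,\xi_r$ of $F$ with $\partial|_F=\xi_0+\sum u_i'\xi_i$. Iterating this formula expresses $y^{(j)}$ as a polynomial in the $\tilde u_i^{(l)}$. Give $y_i^{(l)}$ and $\tilde u_i^{(l)}$ weight $l$, and insert a variable $\tau$ of weight one at each use of $\xi_0$. The expression becomes homogeneous of weight $j$. Its part of degree one not involving $\tau$ is $U'^{-1}\tilde u^{(j)}$, which has integral coefficients.

Choose a finitely generated subalgebra $A\subset F$ which contains $y$, $z$ and the entries of $UD$, and is stable under the $\xi_i$, for all $v\in S$. Filter it by degree in a set of generators. Then $\dim A_{\le M}=O(M^n)$, and each $\xi_i$ raises degrees by a bounded amount. So a monomial of degree $p$ in the expression for $y^{(j)}$ has a coefficient of degree $O(p)$ and valuation at least $-O(p)$, uniformly in $j$.

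Multiplying these expressions, we obtain a constant $\gamma$ with the following property. When a monomial $\mathbf m$ in $\tau,y^{(j)}$ is expanded in $\tau,\tilde u^{(j)}$, the coefficient $b$ of a monomial $\mathbf n$ satisfies
$$b\in A_{\le\gamma\deg\mathbf n},\qquad v(b)\ge-\gamma\,(\deg\mathbf n-\deg\mathbf m+\deg_\tau\mathbf n).\tag{3.3}$$

**Step 2: typical monomials.** Fix $0<\epsilon<1$. Let $\mathcal M$ be the set of monomials of weight $m$ in $\tau$ and the derivatives of orders $1,\dots,\nu$, in either system of variables. Put $\ell=m\log\nu/(r\nu)$. Call a monomial *typical* if its degree in $\tau$ is at most $\epsilon\ell$ and, for each $i$, its total degree in the variables of index $i$ is within $\epsilon\ell$ of $\ell$. Then
$$\lim_{\nu\to\infty}\ \limsup_{m\to\infty}\ \frac1{|\mathcal M|}\sum_{\mathbf n\text{ atypical}}\Bigl(1+\frac{\deg\mathbf n}{\ell}\Bigr)^n=0.\tag{3.4}$$

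Indeed, as $m\to\infty$, the proportions of the weight carried by the $r\nu+1$ variables become uniformly distributed on a simplex. They are thus distributed as $e_0/\Sigma$ and $e_{ij}/\Sigma$, where the $e$'s are independent standard exponential variables with sum $\Sigma$. After division by $\ell$, the degree of index $i$ and the degree in $\tau$ become
$$\frac{r\nu}{\Sigma}\cdot\frac1{\log\nu}\sum_{j\le\nu}\frac{e_{ij}}j\qquad\text{and}\qquad\frac{r\nu}{\Sigma}\cdot\frac{e_0}{\log\nu}.$$
Since $\sum j^{-2}<\infty$, these tend to $1$ and $0$ in every $L^p$, $p<\infty$. This proves (3.4).

**Step 3: the polynomial.** Consider $P=\sum c_{\mathbf m}\mathbf m$, summed over the typical monomials in $\tau,y^{(j)}$, with $c_{\mathbf m}\in\mathbb C[z]$ of degree at most $\epsilon\ell$. We require that, for every $v\in S$, its expansion in $\tau,\tilde u^{(j)}$ contain only typical monomials.

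For $m\gg\nu\gg0$ there are at least $|\mathcal M|(\epsilon\ell)^n/(2\,n!)$ unknowns over $\mathbb C$. By (3.3), the number of linear conditions is $O\bigl(\sum_{\mathbf n\text{ atypical}}(\ell+\deg\mathbf n)^n\bigr)$. By (3.4) there is a nonzero solution. Setting $\tau=1$ gives an element $P\in K^*$.

For $v\notin S$ we have $v(P)\ge0$. For $v\in S$, (3.2) and (3.3) give
$$v(P)\ge-\ell\,v(\det J_v)-O(\epsilon\ell),$$
with a constant independent of $\epsilon,\nu,m$. The product formula yields $\delta\le O(\epsilon)$, a contradiction for small $\epsilon$. ∎

### 3.3. Finiteness of Degrees

**Proposition 3.4.** *Every finite-dimensional subspace of $\Omega$ is a bundle.*

*Proof.* By Lem. 3.2 we may assume $K=\bigcup K_k$. Take $k\ge k_0$. Every finite-dimensional $\partial$-stable subspace lies in $\Omega_{k-1}$, so there is a largest one, $T$.

The subspaces $F_j=\{\eta:\eta,\partial\eta,\dots,\partial^j\eta\in\Omega_k\}$ decrease from $\Omega_k$ to $T$. The operator $\partial^{j+1}$ induces an integral linear injection $F_j/F_{j+1}\to Q_{k+1}$. By Lem. 3.3, $\Omega_k/T$ is a bundle. It remains to treat $T$.

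Fix $v$. Take $k$ so large that $F=K_k$ contains a uniformizer $\pi$ and $T=K\otimes T_F$ for some $T_F\subset\Omega_F$. Put $O=\mathcal O_v\cap F$, with residue field $\kappa$, and let $n=\operatorname{trdeg}F$.

**Claim.** $\operatorname{trdeg}\kappa=n-1$.

*Proof of the Claim.* Let $M=O\,dO$. Since $\Omega_k/T$ is a bundle, $M/(M\cap T_F)$ is finitely generated and free. So $M=(M\cap T_F)\oplus M'$ with $M'$ free. Contraction with $\partial$ maps $M$ to $\mathcal O_v$, maps the first summand to $O$, and sends $d\pi$ to a unit. Keep it on the first summand and choose suitable values in $O$ on a basis of $M'$. This gives a derivation $\xi$ of $O$ with $\xi\pi$ a unit. The Taylor map
$$O\to\kappa[[s]],\qquad b\mapsto\sum_j\overline{\xi^jb}\;s^j/j!$$
carries $v$ to the order in $s$.

Choose a transcendence basis $z_1,\dots,z_n\in O$. The series $y$ of each $z_i$ satisfies a polynomial equation $\Phi(s,y,\vartheta y,\dots,\vartheta^qy)=0$, where $\vartheta=s\,d/ds$. We take one of minimal order and degree, so that its linearization at $y$ is nonzero.

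We now use Hurwitz's recursion [Hur89]. Let $s^eL_0(\vartheta)$ be the lowest term of the linearization, and take $h$ larger than $e$ and all integer roots of $L_0$. Write $y=y_0+s^hw$, where $\deg y_0\le h$ and $w=\sum_{j\ge1}w_js^j$. Expanding $\Phi$ at $y_0$ and dividing by $s^{h+e}$ gives
$$L_0(\vartheta+h)w=s\,G(s,w,\dots,\vartheta^qw)$$
for a polynomial $G$. So $L_0(j+h)w_j$ is a combination of products $w_{j_1}\cdots w_{j_p}$ with $\sum j_l<j$.

Let $A\subset\kappa$ be generated by the coefficients of the $n$ triples $(y_0,L_0,G)$. Let $L(j)$ be the product of the $n$ elements $L_0(j+h)$, and put $\Delta_J=\prod_{j\le J}L(j)^{\lfloor J/j\rfloor}$. By induction, $\Delta_jw_j$ lies in $A$ and has degree $O(j\log2j)$. Hence, for $P\in\mathbb C[z]$ of degree at most $m$, the first $J$ Taylor coefficients of $P$ lie in $\Delta_J^{-1}A_{\le O(m+J\log J)}$.

Suppose $\operatorname{trdeg}\kappa\le n-2$, and put $J=bm$ for a fixed integer $b$. The condition $v(P)\ge J$ then consists of $O(m^{n-1}\log^{n-2}m)=o(m^n)$ linear equations. It has a nonzero solution for large $m$. But the product formula gives $v(P)\le\gamma m$ with $\gamma$ independent of $b$. This is a contradiction for $b>\gamma$. ∎

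By Zariski's theorem on divisorial valuations, $O$ is the local ring of a normal variety at a prime divisor. So $M$ is finitely generated, and by Lem. 3.2 so is $T\cap\Lambda_v$.

Finally, let $\omega$ generate $\det T$, with $\partial\omega=g\omega$. Since $\partial$ preserves the lattices,
$$g-(\operatorname{ord}_v\omega)\,\partial\pi/\pi\in\mathcal O_v.\tag{3.5}$$
Thus $\operatorname{ord}_v\omega=0$ except at the finitely many poles of $g$. ∎

### 3.4. Positivity Forces a Differential Equation

**Theorem 3.5.** *Let $W\subset\Omega$ be a semistable subspace of positive slope. Then $\sum_j\partial^jW$ is finite-dimensional.*

*Proof.* Again assume $K=\bigcup K_k$. Call a $\partial$-stable subspace $\mathcal N\subset\Omega$ a *module*, and put $\mathcal N_k=\mathcal N\cap\Omega_k$. For large $k$, the quotient $\mathcal N_k/\mathcal N_{k-1}$ injects integrally into the next such quotient, and into the fixed bundle $Q_k$. So these quotients are eventually isomorphic. Denote their rank and degree by $r(\mathcal N)$ and $\delta(\mathcal N)$. The integers $\delta(\mathcal N)$ are bounded above.

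We also get $\mathcal N_{k+1}=\mathcal N_k+\partial\mathcal N_k$ for large $k$, so modules are finitely generated. If a finite-dimensional space $U$ generates $\mathcal N$, put $U_j=U+\dots+\partial^jU$. For a constant $e$ we have
$$\mathcal N_{j-e}\subset U_j\subset\mathcal N_{j+e},\qquad\text{and hence}\qquad\deg U_j\le\delta(\mathcal N)j+O(1).\tag{3.6}$$

Let $\mathcal A$ be a module and $k$ large. Suppose $\mathcal A_k\subset U\subset\Omega_k$, with $U/\mathcal A_k$ semistable of slope $\mu$, and let $\mathcal B$ be the module generated by $U$. The images of the $U_i$ filter $U_j/\mathcal A_{k+j}$. The operator $\partial^i$ maps $U/\mathcal A_k$ linearly and integrally onto the $i$-th graded piece, so each nonzero piece has slope at least $\mu$. Letting $j\to\infty$ and using (3.6), we find
$$\delta(\mathcal B)-\delta(\mathcal A)\ge\mu\,\bigl(r(\mathcal B)-r(\mathcal A)\bigr).\tag{3.7}$$
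The case $\mathcal A=0$, $U=W$ shows that it suffices to prove $\delta\le0$ for all modules.

Let $\mathcal A$ be maximal among the modules with largest $\delta$, and put $\mathcal M=\Omega/\mathcal A$. The left side of (3.7) is now at most $-1$. Consequently $\mathcal M$ has no nonzero finite-dimensional stable subspace, and there is $c>0$ with $\mu_{\max}(\Omega_k/\mathcal A_k)\le-c$ for all large $k$. Taking the union of the lattices over $k$, we get
$$\deg V\le-c\dim V\quad\text{for every finite-dimensional }V\subset\mathcal M.\tag{3.8}$$

**Claim 1.** $d\mathcal A\subset\mathcal A\wedge\Omega$.

*Proof of the Claim.* Exterior differentiation induces an integral linear map $\beta\colon\mathcal A\to\wedge^2\mathcal M$ commuting with $\partial$. Let $\mathcal A'$ be its kernel. By (3.1) and (3.8),
$$\delta(\mathcal A)-\delta(\mathcal A')\le-2c\,\bigl(r(\mathcal A)-r(\mathcal A')\bigr).$$
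Maximality of $\delta(\mathcal A)$ gives $r(\mathcal A')=r(\mathcal A)$. So $\operatorname{Im}\beta$ is finite-dimensional and stable.

Let $V$ be the smallest subspace with $\operatorname{Im}\beta\subset\wedge^2V$, and let $\bar\partial\colon V\to\mathcal M/V$ be the linear map induced by $\partial$. Stability says that $\bar\partial\otimes1$ kills $\operatorname{Im}\beta$. The contractions of elements of $\operatorname{Im}\beta$ span $V$, so $\bar\partial=0$. Thus $V$ is stable, and $V=0$. ∎

Let $K'=\{b\in K:db\in\mathcal A\}$. This is a differential subfield.

**Claim 2.** $\mathcal A=K\,dK'$.

*Proof of the Claim.* By Claim 1, the derivations of $K$ annihilating $\mathcal A$ form a Lie algebra $\mathcal G=\operatorname{Hom}(\mathcal M,K)$. Take any $z_1,\dots,z_n\in K$. Let $V\subset\mathcal M$ be the span of their differentials, with basis $dz_1,\dots,dz_\rho$. It suffices to show that $\operatorname{trdeg}K'(z)/K'\le\rho$. Indeed, every relation among the $dz_i$ modulo $\mathcal A$ then holds modulo $K\,dK'$.

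Choose $\xi_1,\dots,\xi_\rho\in\mathcal G$ dual to this basis, and let $\mathcal G_0$ be the annihilator of $V$. The brackets $[\xi_i,\xi_j]$ and $[\mathcal G_0,\xi_i]$ lie in $\mathcal G_0$. So the $\xi_i$ restrict to commuting derivations of the field $F$ of constants of $\mathcal G_0$. This field contains all the $z_i$, and the common constants of the $\xi_i$ in it are $K'$.

Let $\Phi\colon F\to K[[s_1,\dots,s_\rho]]$ be the Taylor homomorphism. Choose monomials $b_1,\dots,b_R$ forming a $K'$-basis of the span of all monomials of degree at most $m$ in $z$. By the Wronskian criterion, the $\Phi(b_l)$ are independent over $K$. Give their $K$-span $\mathcal E$ the lattices generated by this basis, so that $\deg\mathcal E=0$. Filter $\mathcal E$ by order of vanishing. Leading terms define injections $\operatorname{gr}^j\mathcal E\to S^jV$.

We bound the denominators of these injections. Put $h_v=\max(0,-v(z_1),\dots,-v(z_n))$, and choose $z_*\in\{1,z_1,\dots,z_n\}$ of valuation $-h_v$. By (3.8), the lattice of $\mathcal M$ at $v$ is a countable increasing union of finite free modules, each a summand of the next. So every integral functional on $V$ extends to some $\xi\in\mathcal G$ preserving $\mathcal O_v$. Suppose $a_l\in\mathcal O_v$ and $\sum a_l\Phi(b_l)$ has leading term $\sigma$ of degree $j$. Then
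$$j!\,z_*^{-m}\sigma(\xi z_1,\dots,\xi z_\rho)=\sum_la_l\,\xi^j(b_l/z_*^m)\in\mathcal O_v .$$
Thus $z_*^{-m}\sigma$ is integral.

With $h=\sum w_vh_v$, (3.1) and (3.8) now give
$$0=\deg\mathcal E\le\sum_j(mh-cj)\dim\operatorname{gr}^j\mathcal E .$$
At least half of the dimension of $\mathcal E$ therefore lies in degrees $j\le2mh/c$. Hence $R=O(m^\rho)$, which gives the bound on the transcendence degree. ∎

By Claim 2, $\mathcal A$ is generated by the span $U$ of the differentials of a finite tuple in $K'$. Lem. 3.3, applied to this tuple, says that the $U_j/U_{j-1}$ are eventually one fixed bundle of nonpositive degree. Since $U_{k-e}\subset\mathcal A_k\subset U_{k+e}$, the degrees $\deg\mathcal A_k$ are bounded above. So $\delta(\mathcal A)\le0$. ∎

## 4. Nef Germs in Projective Manifolds

In this section $\mathfrak S$ is a nef germ, and $\mathcal K$ is its admissible field.

**Proposition 4.1.** *Every finite-dimensional subspace of $\Omega_{\mathcal K}$ has nonpositive degree.*

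*Proof.* Otherwise there is a semistable subspace $W$ of positive slope. By Thm. 3.5, $V=\sum\partial^jW$ is finite-dimensional. It has a filtration whose graded pieces receive integral surjections from $W$. So every nonzero quotient of $V$ has positive degree.

Let $\varrho$ send an abstract differential $\sum a\,db\in\Omega_{\mathcal K}$ to the corresponding rational $1$-form on $\mathfrak S_k$, for large $k$.

**Step 1: $\varrho(V)=0$.** Suppose $V'=V/(V\cap\ker\varrho)$ has dimension $q>0$. A generator of $\det V'$ maps to a rational $q$-form $\sigma$ on some $\mathfrak S_k$, which is nonzero by Cramer's rule. Elements of $\Lambda_E$ map to forms regular along $E$. So for large $k$ we have $\operatorname{div}\sigma\cdot C\ge\deg V'>0$. This contradicts Lem. 2.2.

**Step 2: a closed form.** Choose $k$ so that $V$ has a basis in $\Omega_{K(\mathfrak S_k)}$, and let $\omega$ be the exterior product of this basis. On a chart, extend scalars to the union of the fraction fields of the jet rings.

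The Lie derivative by $D_{ij}$ kills the basis for $j>k$, so it preserves $V$. Since $\partial$ preserves $V$ and $[D_{i,j+1},\partial]=D_{ij}$, all the $D_{ij}$ preserve $V$. Write $D_{ij}\omega=\theta_{ij}\omega$, and put
$$\theta=\sum_{i,\;j\le k}\theta_{ij}\,dx_i^{(j)}.$$
By Step 1, contraction with every $D_{ij}$ kills $V$. So on $V$ the Lie derivative is linear over functions in the vector field. Hence $\theta$ is independent of the chart, and is a rational $1$-form on $\mathfrak S_k$. It is closed because the $D_{ij}$ commute. Moreover $\partial\omega=g\omega$, where $g=\sum\theta_{ij}x_i^{(j+1)}$.

**Step 3: its residues.** Increase $k$ so that all $E$ with $n_E=\operatorname{ord}_E\omega\ne0$, and uniformizers $\pi$ for them, are defined on $\mathfrak S_k$. Let $E$ be any prime divisor with $E\cdot C>0$, and put $n_E=0$ if $v_E$ is trivial.

Set $\tilde\theta=\theta-n_E\,d\log\pi$, omitting the last term when $n_E=0$. As in (3.5), $\tilde g=\tilde\theta(\partial)$ is regular along $E$. Closedness gives
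$$D_{ij}\tilde g=\partial\tilde\theta_{ij}+\tilde\theta_{i,j-1},\qquad\tilde\theta_{i,-1}=0 .$$
Suppose some coefficient has a pole along a branch of $E$, and choose $\tilde\theta_{ij}$ with the largest pole order $e\ge1$. By Lem. 2.3, the right side has a pole of order $e+1$, while the left side is regular. So $\tilde\theta$ is regular along $E$, and $\theta$ has residue $\lambda_E=n_E$.

Divisors of degree zero do not contribute to the sum in Prop. 2.4. Therefore
$$0=\sum_E\lambda_E\,(E\cdot C)=\deg V>0,$$
a contradiction. ∎

*Proof of Thm. 1.* (1) Let $Z$ be the Zariski closure of the image, so that $\mathbb C(Z)\subset K(\mathfrak S)$. Let $\mathcal N^*$ be the conormal bundle, and suppose $q=\dim Z-\dim\mathfrak S>0$.

The bundles $\phi^*\Omega_X$ and $\Omega_{\mathfrak S}$ have rational frames, hence so does $\mathcal N^*$. Its rational sections span a subspace $W\subset\mathcal K\,d\mathbb C(Z)$ of dimension $q$. Choose a generator $\omega$ of $\det W$ defined over $K(\mathfrak S)$. The map from $\wedge^q\mathcal N^*$ to $\det W$ is then a nonzero rational section $\sigma$ of $\wedge^q\mathcal N$.

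Let $E$ be a prime divisor of $\mathfrak S$ passing through $c\in C$, and let $y_i$ be algebraic coordinates on $X$ at $\phi(c)$. The combinations of the $dy_i$ over the valuation ring of $v_E$ which lie in $\mathcal N^*$ form a direct summand. So they generate $\mathcal N^*$ generically along $E$. They also map into $\Lambda_E$. Hence $\operatorname{ord}_E\omega\ge-\operatorname{mult}_E\operatorname{div}\sigma$.

At divisors not coming from $\mathfrak S$, we have $\operatorname{ord}_E\omega\ge0$. By Lem. 2.2,
$$\deg W\ge-\operatorname{div}\sigma\cdot C>0,$$
contradicting Prop. 4.1.

(2) Let $W=\mathcal K\,d\mathbb C(X)$, and let $\omega$ be a nonzero rational top form on $X$. With $E$ and $c$ as above, choose the coordinates so that $B=\{y_1\cdots y_b=0\}$ near $\phi(c)$. Write
$$\omega=g\,\omega_0,\qquad\omega_0=d\log y_1\wedge\dots\wedge d\log y_b\wedge dy_{b+1}\wedge\dots\wedge dy_n .$$
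If $E$ is not a component of $\phi^*B$, then $\operatorname{ord}_E\omega_0\ge0$. Otherwise let $\pi\in\mathcal K$ be a uniformizer. Each $d\log y_i$ is congruent to $v_E(y_i)\,d\pi/\pi$ modulo $\Lambda_E$. The factor $d\pi/\pi$ can occur only once in an exterior product, so $\operatorname{ord}_E\omega_0\ge-1$.

The functions $g$ define a divisor in the class $K_X+B$. Summing over $E$, we obtain
$$0\ge\deg W\ge\phi^*(K_X+B)\cdot C-(\phi^*B)_{\rm red}\cdot C.\qquad∎$$

## 5. Abelian Subvarieties and Entire Curves

Let $Y\subset X$ be as in Thm. 2, with ideal $I$. We try to follow the directions $N_0$ to infinite order.

Let $\mathfrak a_2\subset I$ be the preimage of $N_-^*\subset I/I^2$. Suppose that, for some $k\ge2$, we have an ideal $\mathfrak a_k$ which is locally $(y)+(x)^k$. Here $(x,y)$ are coordinates normal to $Y$, and the $dy$ span $N_-^*$. There is an exact sequence
$$0\to S^kN_0^*\to\mathfrak a_k/I\mathfrak a_k\to N_-^*\to0,\tag{5.1}$$
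whose first term is the image of $I^k$. If it splits, the preimage of a complement is an ideal $\mathfrak a_{k+1}$ of the same kind. If this continues indefinitely, the ideals define a smooth formal subscheme $\mathfrak W$ along $Y$. It satisfies $N_{Y/\mathfrak W}=N_0$, and its conormal bundle restricts to $N_-^*$.

*Proof of part (1) of Thm. 2.* The bundle $N_-\otimes S^kN_0^*$ is an iterated extension of duals of ample line bundles. Since $\dim Y\ge2$, its first cohomology vanishes. So (5.1) always splits, and $\mathfrak W$ exists.

The completion of $\mathfrak W$ along a smooth curve in $Y$ is a nef germ with ample conormal bundle. By Thm. 1, its Zariski closure has dimension $\dim\mathfrak W$. This closure contains $\mathfrak W$, which is smooth and connected, as a branch. ∎

For part (2), write $C=Y$. We use three standard facts [McQ98, Bru99], which hold outside a set of radii of finite logarithmic measure.

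- Limits of the normalized currents of an entire curve are closed.
- If $f$ is not contained in the zero set of an ideal, then its lift to the blow-up satisfies $T_{\mathcal O(1)}(r)\le O(1)$. Here $\mathcal O(1)$ is the ideal of the exceptional divisor.
- The lift of $f$ to the bundle $\mathbb P(T_X)$ of tangent lines satisfies $T_{\mathcal O(1)}(r)\le O(\log T_f(r)+\log r)$.

**Lemma 5.1.** *Let $f$ concentrate on a smooth elliptic curve $C\subset X$.*

1. *If $\mathfrak b$ is an ideal sheaf and $\mathfrak b\otimes\mathcal O_C$ is an ample vector bundle, then $f(\mathbb C)\subset V(\mathfrak b)$.*
2. *If $N_C=N_0\oplus N_-$ is as in part (2) of Thm. 2 and $f(\mathbb C)\not\subset C$, then the lift of $f$ to the blow-up of $C$ concentrates on the section $\mathbb P(N_0)$.*
3. *The lift of $f$ to $\mathbb P(T_X)$ concentrates on the curve $\mathbb P(T_C)$.*

*Proof.* The map $f$ is not rational, so $\log r=o(T_f(r))$. In (1), suppose $f(\mathbb C)\not\subset V(\mathfrak b)$ and blow up $\mathfrak b$. In all three cases we then have a lift through a morphism $\pi$, with $\mathcal O(1)$ relatively ample.

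By the facts above, the currents of the lift divided by $T_f(r)$ have bounded mass. Any limit $\Theta$ is closed and positive, $\pi_*\Theta$ is a positive multiple of $[C]$, and $\mathcal O(1)\cdot\Theta\le0$.

Let $P=\pi^{-1}(C)$ in (1) and (2), and $P=\mathbb P(T_C)$ in (3). Write $\Theta=\Theta_P+R$, where $\Theta_P$ is the part carried by $P$. Both terms are closed by the Skoda–El Mir theorem.

We have $\pi_*R=0$. This is clear in (1) and (2). In (3), let $\omega$ be a Kähler form on $X$ and $w$ a local function vanishing on $C$. Along $f$, the form $i\,dw\wedge d\bar w$ equals $\omega$ times the function $|dw(\xi)|^2/|\xi|^2$ on $\mathbb P(T_X)$. As this form vanishes on $C$, the measure $\Theta\wedge\pi^*\omega$ is supported on $P$, as required.

Relative ampleness now gives $\mathcal O(1)\cdot R>0$ unless $R=0$. Also $\Theta_P\ne0$.

In (1), $\mathcal O(1)$ is ample on $P$, so $\mathcal O(1)\cdot\Theta>0$, a contradiction. In (2), give $N_0$ a flat metric and $N_-$ a Griffiths negative one [Ume73]. The induced curvature of $\mathcal O(1)|_P$ is semipositive, and positive outside $\mathbb P(N_0)$. So $R=0$ and $\Theta$ is supported on $\mathbb P(N_0)$. In (3), $\mathcal O(1)\cdot P=\deg K_C=0$, so $R=0$. ∎

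*Proof of part (2) of Thm. 2.* We distinguish two cases.

**Case 1: some sequence (5.1) does not split.** Let $Q$ be a nonzero quotient bundle of its middle term with $\deg Q\le0$. The cokernel of $N_0^{-k}\to Q$ is a quotient of $N_-^*$ of nonpositive degree, hence zero. Then $Q\cong N_0^{-k}$ splits the sequence, which is excluded. So all nonzero quotients have positive degree, and the middle term is ample [Har71]. By part (1) of Lem. 5.1, every entire curve concentrating on $C$ lies in $C$.

**Case 2: the formal surface $\mathfrak W$ exists.** It is a nef germ. By Thm. 1 it is a branch of an algebraic surface $Z$, and in particular it converges. Suppose that $f$ concentrates on $C$ and does not lie in $Z$. We move the other branches of $Z$ away from $C$, replacing $X,C,\mathfrak W,Z,f$ by their lifts at each step.

First blow up $C$, and replace it by $\mathbb P(N_0)$. This replaces $N_-$ by $N_-\otimes N_0^{-1}$. By part (2) of Lem. 5.1, all hypotheses persist. At the generic point of $C$, these blow-ups follow one smooth branch of a reduced curve singularity. After finitely many of them, no other branch of $Z$ contains $C$.

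The remaining branches meet $C$ at finitely many points. Each is killed by a local function $g$ with $g|_C\not\equiv0$. Pass to $\mathbb P(T_X)$, replacing $C$ and $\mathfrak W$ by $\mathbb P(T_C)$ and $\mathbb P(T_{\mathfrak W})$, and $Z$ by the closure of $\mathbb P(T_{Z_{\rm reg}})$. Concentration persists by part (3) of Lem. 5.1. Since $T_C$ is trivial, the new conormal bundle of $\mathfrak W$ along $C$ is an extension of two copies of the old one, so it is ample.

If $z$ restricts to a local coordinate on $C$, the function $dg/dz$ kills the lift of the other branch. Its order of vanishing on $C$ is one less than that of $g$. So after finitely many steps, $Z=\mathfrak W$ in a neighbourhood of $C$.

The ideal of $Z$ now restricts to an ample bundle on $C$. Part (1) of Lem. 5.1 gives $f(\mathbb C)\subset Z$, a contradiction. ∎

We end by showing that nefness in Thm. 1 cannot be weakened to a condition on the degree.

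**Example 5.2.** Let $L$ be a line bundle of positive degree on an elliptic curve $C$. Let $X$ be the projective completion of $L\oplus L^{-1}\oplus L^{-1}$, with fibre coordinates $x,y,w$. The product $xy$ is a function, so
$$\mathfrak S=\{w=y\,e^{xy}\}$$
is a well-defined germ along the zero section. It is Zariski dense, and $T_{\mathfrak S}|_C=\mathcal O\oplus L\oplus L^{-1}$ has degree zero. Its conormal bundle restricts to the ample bundle $L$, and $K_X\cdot C=\deg L>0$. Both conclusions of Thm. 1 fail.
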